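# On parabolic and Itô equations with large critical coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nondivergence parabolic equations are known to be solvable in Morrey–Sobolev spaces when the BMO norm of the main coefficient $a$ and the critical Morrey norm of the drift $b$ are small. We show that both smallness conditions may fail, on every scale, on a family of time intervals of small dimension. In particular, $b$ and $Da$ may have arbitrary size in the weak Ladyzhenskaya–Prodi–Serrin spaces $L_{q,\infty}(L_{p,\infty})$, $d/p+2/q=1$, $d<p\le\infty$. For Itô equations with $b$ and $D\sigma$ in these spaces we prove weak existence and uniqueness for all starting points. If $p<\infty$, we prove strong existence and pathwise uniqueness for all starting points outside a set of Hausdorff dimension zero. Uniqueness holds among solutions satisfying a Krylov-type estimate, and is unconditional if $a$ is VMO in $x$.

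## 1. Introduction

Let $d\ge2$ and write the points of $\mathbb R^{d+1}$ as $z=(t,x)$. Fix $\delta\in(0,1]$. Let $a(z)$ be a Borel symmetric $d\times d$ matrix with eigenvalues in $[\delta,\delta^{-1}]$, and let $b(z)$ be a Borel vector. We deal with the operators
$$\mathcal L_0u=\partial_tu+a^{ij}D_{ij}u,\qquad \mathcal Lu=\mathcal L_0u+b^iD_iu,$$
and with the Itô equation
$$dX_t=\sigma(t,X_t)\,dW_t+b(t,X_t)\,dt,\quad t\ge t_0,\qquad X_{t_0}=x_0, \tag{1.1}$$
where $\sigma$ is a Borel $d\times d$ matrix with $\sigma\sigma^*=2a$.

Krylov [9], [11] proved that $\mathcal Lu-\lambda u=f$ is uniquely solvable in Morrey–Sobolev spaces if the mean oscillation of $a$ in $x$ and the scale-invariant Morrey norm of $b$ are small on all small cylinders. Smallness conditions of a similar kind underlie the results on (1.1) in [5], [6], [10], [12], [14]. The Ladyzhenskaya–Prodi–Serrin spaces $L_q(L_p)$, $d/p+2/q=1$, $p>d$, treated in [1], [15], [16], fit this scheme, because their elements are automatically small on small cylinders.

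The simplest scale-invariant singularities, such as $|b|=c/\sqrt{|t|}$ or $|b|=c/(|x|+\sqrt{|t|})$, have the same size on all scales. The results above admit them only for small $c$ (see also [18]). Smallness cannot simply be dropped ([11, Remark 2.5]). As far as we know, large critical drifts have been handled in the theory of solvability only under additional structural conditions, for instance on $\operatorname{div}b$.

We show that smallness is needed only on most time intervals. On the remaining ones $a$ may be just measurable, and $b$ need only have finite Morrey norm. No structure of $b$ is assumed. This covers the weak Ladyzhenskaya–Prodi–Serrin spaces with $p>d$, with no restriction on the norm.

Strong solvability in these spaces is more delicate. Luo and Zhao [14] recently constructed a drift, which belongs to all of them, for which (1.1) has no strong solution starting at the origin. We prove that for $p<\infty$ such starting points always form a set of dimension zero.

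Our results do not contain those of [11], which we use. The Morrey parameter $\beta$ must be close to $2$, and Remark 2.7 shows that this is necessary.

The idea of comparing the dimension of a singular set with a Hölder exponent is due to Safonov [17]. He applied it to elliptic equations whose coefficients are continuous outside a small closed set. Here the singular set may be dense. Hölder estimates for large Morrey drift summable to the power $d+1$ were obtained by Chen [2]. Our drifts need only be summable to powers less than $2$, and our proof is different. The splitting of $b$ at a time-dependent level in Section 6 is borrowed from [10]. The last step of Section 7 is Zvonkin's method [20] in the form developed in [13] and [19].

We finish with notation. Put $|z-z'|=|x-x'|+|t-t'|^{1/2}$, and let $Q_r(z)$ be the open balls of this metric. Hausdorff dimension refers to the same metric. Set
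$$[u]_\gamma=\sup_{z\ne z'}\frac{|u(z)-u(z')|}{|z-z'|^\gamma},\qquad \omega(u)=\sup_{|z-z'|\le1}|u(z)-u(z')|.$$
The ball of radius $r$ in $\mathbb R^d$ centered at the origin is $B_r$. Let $\mathbb C_r$ be the collection of cylinders $I\times B$, where $I=[t,t+r^2)$ and $B$ is any ball of radius $r$. The average of $f$ over $\Gamma$ is $(f)_\Gamma$. By $\mathcal M_r$ we mean the maximal operator in $x$ with radii at most $r$, and $\mathcal M=\mathcal M_\infty$.

A *dilation with coefficient $r$* is a substitution $(t,x)\to(t_0+r^2t,x_0+rx)$, under which $b$ is multiplied by $r$. A *solution* of (1.1) is a weak solution along which $|b|$ is locally integrable almost surely. We write $z_0=(t_0,x_0)$ and $Z_t=(t,X_t)$. Constants $N$ may change from line to line.

## 2. Main results

For $p,q\in[1,\infty)$ and $\beta>0$ put
$$\|f\|_{q,p,\beta}=\sup_{r\le1}\ \sup_{I\times B\in\mathbb C_r}r^\beta\Big(\frac1{|B|}\int_B\Big(\frac1{|I|}\int_I|f|^q\,dt\Big)^{p/q}dx\Big)^{1/p}.$$
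Let $\mathsf E_{q,p,\beta}$ be the space with this norm. Let $\mathsf E^{1,2}_{q,p,\beta}$ consist of all $u$ such that $u,Du,D^2u,\partial_tu\in\mathsf E_{q,p,\beta}$. These are the spaces of [11]. If $q=p$ we write $\|f\|_{p,\beta}$, $E_{p,\beta}$, $E^{1,2}_{p,\beta}$.

For $C=I\times B$ set
$$a^\sharp(C)=\frac1{|I||B|^2}\int_I\int_B\int_B|a(t,x)-a(t,y)|\,dx\,dy\,dt,\qquad a^\sharp_\rho=\sup_{r\le\rho}\sup_{C\in\mathbb C_r}a^\sharp(C).$$
We write $a\in VMO$ if $a^\sharp_\rho\to0$ as $\rho\downarrow0$.

Call an interval $I$ of length $r^2$ *$\eta$-bad* if, for some $C=I\times B\in\mathbb C_r$,
$$a^\sharp(C)>\eta\qquad\text{or}\qquad r(|b|)_C>\eta .$$

**Assumption 2.1.** (i) $\|b\|_{m,1}<\infty$ for every $m\in[1,2)$.

(ii) There are $\nu\in[0,1/2]$ and a finite function $K(\eta)$ with the following property. For $\eta>0$ and $0<r\le R\le1$, any interval of length $R^2$ contains at most $K(\eta)(R/r)^\nu$ disjoint $\eta$-bad intervals of length $r^2$.

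By the *data* we mean $d$, $\delta$, the function $K$, and an upper bound for $\|b\|_{3/2,1}$.

**Theorem 2.2.** *Under Assumption 2.1 there is $\alpha\in(0,1/2]$, depending only on the data, such that the following holds. Let $p,q\in(1,\infty)$ and*
$$\nu<2-\beta<\alpha,\qquad \beta\le\frac dp+\frac2q,\qquad \|b\|_{q\beta,p\beta,1}<\infty .$$
*Suppose that either* (a) *$a\in VMO$, or* (b) *$p=q$ and $p\beta<2-\nu$. Then for any $\lambda>0$ and $f\in\mathsf E_{q,p,\beta}$ there is a unique $u\in\mathsf E^{1,2}_{q,p,\beta}$ such that $\mathcal Lu-\lambda u=f$. Moreover, with $N$ independent of $f$,*
$$\|u,Du,D^2u,\partial_tu\|_{q,p,\beta}\le N\|f\|_{q,p,\beta}. \tag{2.1}$$

Call a solution of (1.1) *admissible* if for any $p>1$, $\beta\in(1,2-\nu)$, and $T>t_0$ there is $N$ such that, for all Borel $f$,
$$E\int_{t_0}^T|f(Z_t)|\,dt\le N\|f\|_{p,\beta}. \tag{2.2}$$

**Theorem 2.3.** *Let Assumption 2.1 hold with $\nu<\alpha$. Then for every $z_0$ equation (1.1) has an admissible solution, and all admissible solutions have the same law.*

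Next, fix $p_0,q_0$ such that
$$d<p_0\le\infty,\qquad \frac d{p_0}+\frac2{q_0}=1 .$$
Write $G\in\mathcal W$ if the function $t\mapsto\|G(t,\cdot)\|_{L_{p_0,\infty}(\mathbb R^d)}$ belongs to $L_{q_0,\infty}(\mathbb R)$. Here $L_{\infty,\infty}=L_\infty$.

**Theorem 2.4.** *Let $b\in\mathcal W$.*

(i) *If $a\in VMO$ or $Da\in\mathcal W$, then Assumption 2.1 holds with $\nu=0$. Hence Theorems 2.2 and 2.3 apply.*

(ii) *If $a\in VMO$, then every solution of (1.1) is admissible, so that weak uniqueness is unconditional.*

(iii) *Let $p_0<\infty$ and $D\sigma\in\mathcal W$. Then there is a set $S\subset\mathbb R^{d+1}$ of Hausdorff dimension zero such that for $z_0\notin S$ equation (1.1) has a strong admissible solution. For such $z_0$, any two admissible solutions on the same filtered space with the same $W$ coincide.*

Theorems 2.2 and 2.3 are proved in Section 5, and Theorem 2.4 in Sections 6 and 7.

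**Remark 2.5.** For $p_0=\infty$ Theorem 2.4 allows $|b|\le g(t)$ with any $g\in L_{2,\infty}$. Examples are $g=c|t|^{-1/2}$ and $g=c\sum_{k\ge0}2^k1_{I_k}$, where $c$ is arbitrary and the intervals $I_k$ of length $4^{-k}$ are placed anywhere. The conditions of [10] require $g\in L_2$.

For every $p_0$ the theorem allows $|b|\le c/(|x|+\sqrt{|t|})$. It also allows $\sigma=\sigma_0(x/\sqrt{|t|})$, where $\sigma_0$ is any smooth nondegenerate matrix that is constant outside a ball. The BMO norm of the corresponding $a$ need not be small on any scale.

**Remark 2.6.** Theorem 2.4 is sharp in three respects.

- It is false for $p_0=d$. If $\sigma$ is the unit matrix and $b=-cx/|x|^2$ with large $c$, there is no solution starting at $x_0=0$ ([1], [10]).
- Weak uniqueness can fail for $b\in L_q(L_p)$ with $p>d$ and $d/p+2/q>1$ ([4]).
- The set $S$ cannot be removed. By [14], for every $d\ge2$ there is $B\in C_0^\infty(\mathbb R^d)$ such that (1.1) with unit $\sigma$, $b=t^{-1/2}B(x/\sqrt t)1_{t>0}$, and $z_0=0$ has no strong solution. This $b$ belongs to $\mathcal W$ for every $p_0$.

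**Remark 2.7.** The number $\alpha$ must depend on the size of $b$. Take $\gamma\in(0,1)$ and the unit matrix $a$. Put $\rho=((x^1)^2+|t|)^{1/2}$ and $u=x^1\rho^{\gamma-1}$. Then
$$\gamma\rho^{\gamma-1}\le D_1u\le\rho^{\gamma-1},\qquad|\partial_tu|+|D_{11}u|\le N\rho^{\gamma-2}.$$
Hence $\mathcal Lu=0$ for a drift with $|b|\le N/(\gamma\rho)\le N/(\gamma\sqrt{|t|})$.

Let $\zeta\in C_0^\infty$ equal one near the origin, and put $v=\zeta u$. For $p$ close to $1$ we have $v\in E^{1,2}_{p,2-\gamma}$ and $\mathcal Lv-v\in E_{p,1}$. If $\alpha>\gamma$, Theorem 2.2 would make $v$ Hölder continuous with an exponent larger than $\gamma$, which it is not. Thus $\alpha\le\gamma$.

## 3. The case of regular coefficients

We first list the known facts that will be used. In them $p,q\in(1,\infty)$.

**(A)** The parabolic Poincaré inequality and Campanato's theorem give the following for $u\in E^{1,2}_{p,\beta}$. If $1<\beta<2$, then $\sup|u|+[u]_{2-\beta}\le N\|u\|_{E^{1,2}_{p,\beta}}$. If $0<\beta<1$, then $Du$ is Hölder continuous and, for any $\varepsilon>0$,
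$$\sup|Du|\le\varepsilon\|\partial_tu,D^2u\|_{p,\beta}+N(\varepsilon)\,\omega(u). \tag{3.1}$$

**(B)** ([11, Theorem 2.1].) Let $1<\beta\le(d+2)/p$. There are $\varepsilon_0,\lambda_0,N>0$, depending only on $d,\delta,p,\beta$, such that if $a_1^\sharp+\|b\|_{p\beta,1}\le\varepsilon_0$, then for $u\in E^{1,2}_{p,\beta}$
$$\|u\|_{E^{1,2}_{p,\beta}}\le N\|\mathcal Lu-\lambda_0u\|_{p,\beta}.$$

**(C)** Let $a\in VMO$. If $1<\beta\le d/p+2/q$, then for $u\in\mathsf E^{1,2}_{q,p,\beta}$ ([11, Theorem 5.4])
$$\|\partial_tu,D^2u\|_{q,p,\beta}\le N\|\mathcal L_0u\|_{q,p,\beta}+N\|u\|_{q,p,\beta}. \tag{3.2}$$
If $0<\beta\le(d+2)/p$, there is $\rho>0$ such that for $v\in E^{1,2}_{p,\beta}$ supported in a cylinder from $\mathbb C_\rho$ ([11, Theorem 4.5 and Lemma 5.2])
$$\|\partial_tv,D^2v\|_{p,\beta}\le N\|\mathcal L_0v\|_{p,\beta}. \tag{3.3}$$
The constants depend on $a$ only through $\delta$ and a majorant of $r\mapsto a_r^\sharp$.

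**(D)** ([3, Theorem 6.3] and scaling.) There are $\varepsilon_1,N>0$, depending only on $d,\delta,p$, such that if $a_\rho^\sharp\le\varepsilon_1$, then for $v\in W^{1,2}_p(\mathbb R^{d+1})$
$$\|\partial_tv,D^2v\|_{L_p}\le N\|\mathcal L_0v\|_{L_p}+N\rho^{-2}\|v\|_{L_p}.$$

**(E)** ([8].) Let $X$ solve (1.1), and let $\tau$ be a bounded stopping time with $E\int_{t_0}^\tau|b(Z_t)|dt<\infty$. Then $E\int_{t_0}^\tau|f(Z_t)|dt\le N\|f\|_{L_{d+1}}$ with $N$ independent of $f$. Consequently, Itô's formula holds along any solution for $u\in W^{1,2}_{k,\mathrm{loc}}$, $k>d+2$.

**(F)** Call $(a,b)$ *regular* if $a\in VMO$ and $b$ is bounded. In that case (see [7]) equation (1.1) is weakly well posed and defines a strong Markov process with laws $P_{z_0}$. For bounded $f$ and $\lambda>0$ the function
$$R_\lambda f(z_0)=E_{z_0}\int_{t_0}^\infty e^{-\lambda(t-t_0)}f(Z_t)\,dt$$
solves $\mathcal Lu-\lambda u=-f$. For every $k<\infty$ its $W^{1,2}_k$-norms over unit cylinders are uniformly bounded, so it belongs to all the spaces $\mathsf E^{1,2}_{q,p,\beta}$. The same holds for $\lambda=0$ if $f$ vanishes outside a bounded time interval.

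Until the end of Section 4 the coefficients are regular and satisfy Assumption 2.1. No final constant will depend on how regular they are. Dilations with coefficient $r\le1$ preserve the data. Put
$$L=1+\sqrt{2d/\delta}+\sup_{z_0,\,r\le1}\frac1rE_{z_0}\int_{t_0}^{t_0+r^2}|b(Z_t)|\,dt .$$
For $t_0\le t\le t'\le t+1$ we then have
$$E_{z_0}|Z_{t'}-Z_t|\le L\sqrt{t'-t}. \tag{3.4}$$

The intervals $[i4^{-k},(i+1)4^{-k})\subset[0,1)$ will be called *standard* of rank $k$. Given $\eta>0$ and an integer $l\ge0$, let $J$ be the union of the $\eta$-bad standard intervals of rank at least $l$. Let $\Sigma_\gamma$ be the sum of $|I|^{\gamma/2}$ over these intervals. By Assumption 2.1 (ii),
$$\Sigma_\gamma\le K(\eta)\sum_{k\ge l}2^{(\nu-\gamma)k}. \tag{3.5}$$

Let $(a',b')=(a,b)$ for $t\in[0,1)\setminus J$. For all other $t$ let $a'$ be the unit matrix and $b'=0$. Denote by $\mathcal L'$ the corresponding operator.

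Take $C\in\mathbb C_r$ with $2^{-k-1}<r\le2^{-k}$ and $k\ge l$. Its time interval meets at most two standard intervals of rank $k$. Each of them either lies in $J$ or is not $\eta$-bad. Hence, with $N=N(d)$,
$$a'^\sharp(C)+r(|b'|)_C\le N\eta,\qquad C\in\mathbb C_r,\quad r\le2^{-l}. \tag{3.6}$$
By Hölder's inequality, for $1\le m<m'<2$ there is $\vartheta\in(0,1]$ such that on the same cylinders
$$r(|b'|^m)_C^{1/m}\le(N\eta)^\vartheta\|b\|_{m',1}^{1-\vartheta}. \tag{3.7}$$

**Lemma 3.1.** *Let $p,\beta>1$, $p\beta<m'<2$, and $\gamma=2-\beta$. Let $\eta$ be sufficiently small, depending only on $d,\delta,p,\beta,m'$, and $\|b\|_{m',1}$. Then for any bounded $f$ vanishing for $t\notin[0,1)\setminus J$ there is a function $w$ on $[0,1]\times\mathbb R^d$ such that*
$$\sup|w|+[w]_\gamma\le N_l\|f\|_{p,\beta},\qquad \Big|E_{0,x}\int_0^1f(Z_t)\,dt-w(0,x)\Big|\le N_l\|f\|_{p,\beta}L^\gamma\Sigma_\gamma,$$
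*where $N_l=N_l(d,\delta,p,\beta)$.*

Proof. The pair $(a',b')$ is regular. By (F) there is a bounded solution of $\mathcal L'w=-f$ that vanishes for $t\ge1$. By (3.6) and (3.7), fact (B) applies to $\mathcal L'$ after a dilation with coefficient $2^{-l}$. Applying it to $e^{\lambda t}w$ with $\lambda=4^l\lambda_0$, and then using (A), we get the first estimate.

Write $J$ as a disjoint union of its maximal bad intervals $[t_j,t_j')$. For $t\in[0,1)\setminus J$ we have $\mathcal Lw=\mathcal L'w=-f$. Itô's formula therefore gives
$$E_{0,x}\int_0^1f(Z_t)\,dt-w(0,x)=E_{0,x}\int_J\mathcal Lw(Z_t)\,dt=\sum_jE_{0,x}\big[w(Z_{t_j'})-w(Z_{t_j})\big].$$
By (3.4) and Jensen's inequality, the $j$-th term is at most $[w]_\gamma L^\gamma(t_j'-t_j)^{\gamma/2}$ in absolute value. ∎

The size of $b$ enters this lemma through $L^\gamma$ with $\gamma<1$. This allows us to close the next estimate without any smallness.

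**Lemma 3.2.** *Let $p>1$, $1<\beta<2-\nu$, and $\gamma=2-\beta$. Then for $r\le1$*
$$E_{z_0}\int_{t_0}^{t_0+r^2}|f(Z_t)|\,dt\le Nr^\gamma\|f\|_{p,\beta}, \tag{3.8}$$
*where $N$ depends only on the data, $p,\beta,\nu$, and the norms $\|b\|_{m,1}$, $m<2$. Also, $L$ is bounded by a constant depending only on the data.*

Proof. Decreasing $p$, we may assume that $p\beta<2$. Take $\eta$ from Lemma 3.1. Let $\|f\|_{p,\beta;r}$ be the norm in which only radii at most $r$ are used. Let $\Lambda$ be the least constant such that, for all $z_0$, $r\le1$, and bounded $f$, the left side of (3.8) is at most $\Lambda r^\gamma\|f\|_{p,\beta;r}$.

We have $\Lambda<\infty$. Indeed, for regular coefficients no sufficiently short interval is bad. For small $r$ we can thus use Lemma 3.1, after a dilation, with $l=0$ and $J=\emptyset$. For the remaining $r$ we use the Markov property.

Since $\|b\|_{p,\beta;r}\le r^{\beta-1}\|b\|_{p,1}$, we have
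$$L\le N+\Lambda\|b\|_{p,1}. \tag{3.9}$$
Since $\gamma>\nu$, by (3.5) we can fix $l$ so that $\Sigma_\gamma\le1/2$. Let $f\ge0$ and $\|f\|_{p,\beta}\le1$. Use Lemma 3.1 outside $J$, and the definition of $\Lambda$ on each interval of $J$. This gives
$$E_{0,x}\int_0^1f(Z_t)\,dt\le N_l(1+L^\gamma)+\Lambda/2 .$$
The same inequality holds after any dilation with coefficient $r\le1$. Hence
$$\Lambda\le2N_l\big(1+(N+\Lambda\|b\|_{p,1})^\gamma\big).$$
As $\gamma<1$, this bounds $\Lambda$ and proves (3.8).

For $p=11/10$, $\beta=5/4$ we can take $m'=3/2$, and $\gamma-\nu\ge1/4$. Then all constants depend only on the data, and (3.9) bounds $L$. ∎

From now on $L$ denotes this bound.

## 4. Hölder continuity and hitting probabilities

The next lemma says that there is a stretch of time during which the process can be steered, however large the coefficients are.

**Lemma 4.1.** *Let $R\ge1$. There are $c,\varepsilon,\kappa\in(0,1)$, depending only on $R$ and the data, and times $0\le t'<t''\le1-\varepsilon^2$ with the following properties.*

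(i) *If $|x-y|\le R$, then $P_{t',x}(|X_{t''}-y|<\kappa\varepsilon)\ge c$.*

(ii) *If $|x-y|\le2\kappa\varepsilon$, then $|\mu_x(\Gamma)-\mu_y(\Gamma)|\le1/2$ for all Borel $\Gamma$, where*
$$\mu_x(\Gamma)=\varepsilon^{-2}E_{t'',x}\int_{t''}^{t''+\varepsilon^2}1_\Gamma(Z_t)\,dt .$$

Proof. We use Lemma 3.1 with $p=11/10$, $\beta=5/4$, $\gamma=3/4$, and $l=0$. Its constant is $N_0=N_0(d,\delta)$. Fix $\kappa\in(0,1/2)$ such that
$$N_0(2\kappa)^{3/4}+2(N_0+1)\kappa\le1/2 .$$
Let $\theta\in(0,\kappa)$ be a constant to be specified. Take $\eta$ so small that Lemma 3.1 applies and that (3.7) gives $\|b'\|_{11/8,1}\le\theta$.

Call a standard interval $I$ *quiet* if
$$\sum_{I'}(|I'|/|I|)^{3/8}\le\theta/L,$$
where the sum is over all $\eta$-bad standard $I'\subset I$.

*Step 1.* Dilate a quiet interval to $[0,1)$. Then $L\Sigma_{3/4}\le\theta$. In particular, $|J|\le\theta$ and $E_{0,x}\int_J|b(Z_t)|dt\le\theta$.

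Apply Lemma 3.1 to the function equal to $1_\Gamma$ for $t\in[0,1)\setminus J$. It shows that $E_{0,x}\int_0^11_\Gamma(Z_t)dt$ is within $(N_0+1)\theta$ of a function of $x$ whose $3/4$-Hölder constant is at most $N_0$. By the choice of $\kappa$, property (ii) holds on every quiet interval of length $\varepsilon^2$.

Applying Lemma 3.1 to $|b'|$, we get
$$E_{0,x}\int_0^1|b(Z_t)|\,dt\le(2N_0+1)\theta. \tag{4.1}$$

Now let $|y-x|\le1$. Put
$$\xi=x'-x-t(y-x),\qquad \phi=(\kappa^2-|\xi|^2)_+,\qquad \psi(t,x')=\phi^3 .$$
Then $|D\psi|\le1$. Since $|\xi|^2=\kappa^2-\phi$ where $\phi>0$, we also have
$$\mathcal L_0\psi\ge24\delta\phi|\xi|^2-N\phi^2\ge-N_1\psi,\qquad N_1=N_1(d,\delta).$$
Itô's formula for $e^{N_1t}\psi$ and (4.1) give
$$\kappa^6P_{0,x}(|X_1-y|<\kappa)\ge E_{0,x}\psi(Z_1)\ge e^{-N_1}\kappa^6-(2N_0+1)\theta .$$
We fix $\theta=\theta(d,\delta)$ so that this probability is at least $c_0:=e^{-N_1}/2$.

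*Step 2.* Return to the original scale. Since $\nu\le1/2$, the number of standard intervals of rank $j$ that are not quiet is at most
$$\frac L\theta K(\eta)\sum_{k\ge j}2^{k/2}2^{-3(k-j)/4}\le N2^{j/2}.$$
There are $4^j$ intervals of rank $j$ altogether. Put $\varepsilon=2^{-j}$ and $n=\lceil2R/\varepsilon\rceil$. For $j$ large enough, there are therefore $n+1$ consecutive quiet intervals of rank $j$. Let $t'$ and $t''$ be the left ends of the first and the last of them. Then (ii) holds.

Put $y_i=x+i(y-x)/n$. A point within $\kappa\varepsilon$ of $y_i$ is within $\varepsilon$ of $y_{i+1}$. By Step 1, during one quiet interval the process moves from such a point into the $\kappa\varepsilon$-neighborhood of $y_{i+1}$ with probability at least $c_0$. The Markov property gives (i) with $c=c_0^n$. ∎

**Lemma 4.2.** *There is $\alpha\in(0,1/2]$, depending only on the data, such that the following holds. If $p>1$, $\nu<\gamma=2-\beta<\alpha$, $\lambda>0$, and $f$ is bounded, then $u=R_\lambda f$ satisfies*
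$$\sup|u|+[u]_\gamma\le N\|f\|_{p,\beta}.$$
*Here $N$ depends only on $\lambda$ and the quantities listed in Lemma 3.2.*

Proof. The bound on $\sup|u|$ follows from (3.8). Hence $\|\mathcal Lu\|_{p,\beta}\le N\|f\|_{p,\beta}$. By (F), $[u]_\gamma<\infty$.

Take $z_1,z_2$ with $r=|z_1-z_2|\le1$. Dilate with coefficient $r$ so that $z_i\in[-1,0]\times\bar B_1$ and $|z_1-z_2|=1$. Apply Lemma 4.1 with $R=6L$. By (3.4), $P_{z_i}(|X_{t'}|\le R)\ge1/2$. Hence
$$P_{z_i}(|X_{t''}|<\kappa\varepsilon)\ge c/2 .$$

Let $\pi_i$ be the law of $Z_\tau$ under $P_{z_i}$, where $\tau$ is independent of $X$ and uniformly distributed on $[t'',t''+\varepsilon^2]$. Each $\pi_i$ dominates $c/2$ times a mixture of the measures $\mu_x$, $|x|<\kappa\varepsilon$. By Lemma 4.1 (ii), $\pi_1$ and $\pi_2$ have a common part of mass at least $c/4$.

Thus there are random points $\zeta_1,\zeta_2$ with laws $\pi_1,\pi_2$ that coincide with probability at least $c/4$. By (3.4), $E|\zeta_1-\zeta_2|\le5L$. Hölder's inequality gives
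$$E|\zeta_1-\zeta_2|^\gamma\le(1-c/4)^{1-\gamma}(5L)^\gamma\le(1-c/4)^{1-\alpha}(5L)^\alpha=:\chi .$$
We fix $\alpha$ so that $\chi<1$.

Returning to the original scale and using Itô's formula and (3.8), we obtain
$$|u(z_1)-u(z_2)|\le\chi[u]_\gamma r^\gamma+Nr^\gamma\|\mathcal Lu\|_{p,\beta}.$$
For $r>1$ the left side is at most $2\sup|u|$. Hence $[u]_\gamma\le\chi[u]_\gamma+N\|f\|_{p,\beta}$, and the lemma follows. ∎

**Lemma 4.3.** *There are $\alpha_1,N>0$, depending only on the data, such that for $0<r\le\ell\le1$ and $|z_0-z_1|\ge\ell$*
$$P_{z_0}\big(Z\text{ hits }Q_r(z_1)\big)\le N(r/\ell)^{\alpha_1}.$$

Proof. By dilations and the strong Markov property, it suffices to find $R_1>1$ and $c_1>0$ such that $Z$ misses $Q_1(0)$ with probability at least $c_1$ whenever $|z_0|\ge R_1$.

By Lemma 3.2 and Doob's inequality, there is $R\ge1$ such that for all $z_0$
$$P_{z_0}\Big(\sup_{t\le t_0+3}|X_t-x_0|\ge R\Big)\le1/2 .$$
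Take $R_1=R+3$. If $t_0\ge1$, there is nothing to prove. If $-2\le t_0<1$, then $|x_0|\ge R+1$, and $Z$ misses $Q_1(0)$ with probability at least $1/2$.

If $t_0<-2$, apply Lemma 4.1 on $[-2,-1)$ with $R+2$ in place of $R$. For every $x$ there is $y$ with $|y-x|\le R+2\le|y|$. Hence $|X_{t''}|\ge R+1$ with probability at least $c$. No hit is possible before $t''$, and the previous argument applies afterwards. So we can take $c_1=c/2$. ∎

## 5. Removing the regularity and the proof of Theorems 2.2 and 2.3

Let $1<\beta<2$, $\gamma=2-\beta$, and $\beta'=\beta/(\beta-1)$. For $u\in\mathsf E^{1,2}_{q,p,\beta}$ put
$$A=\sup|u|+[u]_\gamma,\qquad U=\|\partial_tu,D^2u\|_{q,p,\beta},\qquad V=A+A^{1/\beta}U^{1/\beta'}.$$
Comparing $Du$ with its mollification in $x$ on the scale $\rho$, we see that almost everywhere
$$|Du|\le N\rho\,\mathcal M_\rho|D^2u|+N\rho^{\gamma-1}A .$$
Minimizing over $\rho\le r$ gives
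$$|Du|\le NAr^{1-\beta}+NA^{1/\beta}(\mathcal M_r|D^2u|)^{1/\beta'}.$$
Apply the Fefferman–Stein vector-valued maximal inequality on cylinders from $\mathbb C_r$, and then Hölder's inequality. We obtain
$$\|Du\|_{q\beta',p\beta',\beta-1}\le NV,\qquad \|b^iD_iu\|_{q,p,\beta}\le N\|b\|_{q\beta,p\beta,1}V. \tag{5.1}$$
Since $V$ is sublinear in $U$, no smallness of $b$ will be needed here either.

**Lemma 5.1.** *Under the assumptions of Theorem 2.2, let $(a,b)$ be regular and $f$ bounded. Then $u=-R_\lambda f$ satisfies (2.1). The constant depends only on $\lambda$ and the quantities in these assumptions, including a majorant of $a_\rho^\sharp$ in case* (a).

Proof. Lemma 4.2 with $p\wedge q$ in place of $p$ gives $A\le N\|f\|_{q,p,\beta}$. By (5.1),
$$\|\mathcal L_0u\|_{q,p,\beta}\le N\|f\|_{q,p,\beta}+NV .$$
By Young's inequality it now suffices to prove that
$$U\le N\|\mathcal L_0u\|_{q,p,\beta}+NV. \tag{5.2}$$
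In case (a) this follows from (3.2).

In case (b), fix $\zeta\in C_0^\infty((0,1)\times B_1)$ equal to one on a cylinder $C'\in\mathbb C_{1/2}$. Given any cylinder of radius $r/2\le1/2$, dilate it with coefficient $r$ to $C'$. Multiply the dilated $u$ by $r^{-\gamma}$ and subtract its value at the origin. Call the result $v$. On $C=[0,1)\times B_1$ we have $|v|\le NA$ and $\|Dv\|_{L_p(C)}\le NV$. Also $\|\partial_tv,D^2v\|_{p,\beta}\le U$.

Choose $\eta$ so that (3.6) gives $a'^\sharp_{2^{-l}}\le\varepsilon_1$. Apply (D) to $a'$ and $\zeta v$. Since $a'=a$ for $t\in[0,1)\setminus J$, we get
$$\|\partial_tv,D^2v\|_{L_p(C')}\le N\|\mathcal L_0u\|_{p,\beta}+N4^lV+N\|1_JD^2v\|_{L_p(C)},$$
with $N$ independent of $l$.

If $|I|=\rho^2$, then $I\times B_1$ is covered by $N\rho^{-d}$ cylinders from $\mathbb C_\rho$. Therefore
$$\|1_JD^2v\|^p_{L_p(C)}\le NU^p\,\Sigma_{2-p\beta}.$$
Since $2-p\beta>\nu$, estimate (3.5) shows that $\Sigma_{2-p\beta}\to0$ as $l\to\infty$, uniformly in the cylinder. Take the supremum over cylinders and then take $l$ large. The term containing $U$ is absorbed, which proves (5.2). ∎

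Now let $(a,b)$ only satisfy Assumption 2.1. By an *approximation* we mean a sequence of regular pairs $(a_n,b_n)$ of the following form. The $a_n$ are mollifications of $a$ in $x$, or $a_n=a$ if $a\in VMO$. The drifts are $b_n=b1_{\Gamma_n}$, where $1_{\Gamma_n}\to1$ almost everywhere; for instance, $\Gamma_n=\{|b|\le n\}$. An interval that is $\eta$-bad for $(a_n,b_n)$ is $\eta$-bad for $(a,b)$. Thus all the preceding estimates are uniform in $n$.

We will also use a simple fact. Suppose that $g_n\to0$ in measure, the $g_n$ are supported in one compact set, and $\|g_n\|_{p,\beta}$ is bounded. Then
$$\|g_n\|_{\tilde p,\tilde\beta}\to0\qquad\text{for }1\le\tilde p<p,\quad\tilde\beta>\beta. \tag{5.3}$$
Indeed, on small cylinders we gain the factor $r^{\tilde\beta-\beta}$, and on the others we use convergence in $L_{\tilde p}$.

**Lemma 5.2.** *Under Assumption 2.1, equation (1.1) has an admissible solution for every $z_0$. It satisfies the estimate of Lemma 4.3.*

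Proof. Take an approximation. By Lemma 3.2 and the Markov property, for the $n$-th process and $0\le t'-t\le1$
$$E\Big(\int_t^{t'}|b_n(Z_s)|\,ds\Big)^k\le k!\,L^k(t'-t)^{k/2}.$$
Hence the laws are tight. Let $P$ be a limit point. The estimate of Lemma 4.3 passes to $P$, because hitting an open set is an open event.

Estimate (2.2) passes to $P$ for continuous $f$ with compact support. In particular, the occupation measure is absolutely continuous. By mollification and Fatou's lemma, (2.2) then holds for all Borel $f$.

Let $\phi\in C_0^\infty(\mathbb R^{d+1})$, and let $\mathcal L_n$ correspond to $(a_n,b_n)$. By (5.3), both $\mathcal L_n\phi$ and the mollifications of $\mathcal L\phi$ converge to $\mathcal L\phi$ in $E_{11/10,5/4}$. Estimate (2.2) holds uniformly for the approximating laws and for $P$. We can therefore pass to the limit in the martingale problem. Thus $P$ is the law of a solution of (1.1). ∎

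**Lemma 5.3.** *Let $X$ be admissible and $u\in E^{1,2}_{p,\beta}$, where $p>1$, $1<\beta<2-\nu$, and $p\beta<2$. Then*
$$u(Z_t)-u(z_0)-\int_{t_0}^t\mathcal Lu(Z_s)\,ds$$
*is a martingale. If $Du$ is continuous, it equals $\int_{t_0}^tD_iu\,\sigma^{ik}(Z_s)\,dW^k_s$.*

Proof. Let $u_n$ be mollifications of $u$ in $(t,x)$. They converge uniformly. By (5.1), $\mathcal Lu_n$ is bounded in $E_{p,\beta}$, and it converges to $\mathcal Lu$ locally in measure. By (5.3) and (2.2), we can pass to the limit in Itô's formula stopped on exit from a ball. The stopping can then be removed, since $u$ is bounded and $\mathcal Lu\in E_{p,\beta}$. ∎

**Proof of Theorem 2.2.** Take $\alpha$ from Lemma 4.2. To prove uniqueness, let $\mathcal Lu=\lambda u$. Apply Lemma 5.3, with a smaller $p$ if necessary, to the solution from Lemma 5.2. It gives $u(z_0)=e^{-\lambda T}Eu(Z_{t_0+T})$. Since $u$ is bounded, letting $T\to\infty$ shows that $u=0$.

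To prove existence, take an approximation and solve $\mathcal L_nu_n-\lambda u_n=f1_{|f|\le n}$. By Lemma 5.1, the $u_n$ are bounded in $\mathsf E^{1,2}_{q,p,\beta}$. Along a subsequence, $u_n\to u$ locally uniformly and $Du_n\to Du$ in $L_{1,\mathrm{loc}}$, while $\partial_tu_n$ and $D^2u_n$ converge weakly in $L_{p\wedge q,\mathrm{loc}}$. The terms $b_n^iD_iu_n$ converge locally in measure and are bounded in $L_{p\wedge q,\mathrm{loc}}$ by (5.1). Hence $u$ solves the equation and satisfies (2.1). By uniqueness, the whole sequence converges. ∎

**Proof of Theorem 2.3.** Existence is Lemma 5.2. Choose $\beta$ with $\nu<2-\beta<\alpha$, and then $p>1$ with $p\beta<2-\nu$. For $f\in C_0^\infty(\mathbb R^{d+1})$, let $u\in E^{1,2}_{p,\beta}$ solve $\mathcal Lu-u=-f$. By Lemma 5.3, for any admissible solution the process
$$e^{-t}u(Z_t)+\int_{t_0}^te^{-s}f(Z_s)\,ds \tag{5.4}$$
is a bounded martingale. Therefore
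$$E\Big(\int_t^\infty e^{t-s}f(Z_s)\,ds\,\Big|\,\mathcal F_t\Big)=u(Z_t),$$
where $u$ does not depend on the solution. Take $f=f_1(s)f_2(x)$, with $f_1$ approximating a delta function. By continuity of the paths and induction, this identity determines all finite-dimensional distributions. ∎

## 6. Weak Ladyzhenskaya–Prodi–Serrin spaces

Let $0\le G\in\mathcal W$. Put $g(t)=\|G(t,\cdot)\|_{L_{p_0,\infty}}$ and $M=\|g\|_{L_{q_0,\infty}}$. For $1\le m<p_0\wedge q_0$, $\Gamma\subset\mathbb R^d$, and $T\subset\mathbb R$ we have
$$\int_\Gamma G^m(t,x)\,dx\le Ng^m(t)|\Gamma|^{1-m/p_0},\qquad\int_Tg^m\,dt\le NM^m|T|^{1-m/q_0}. \tag{6.1}$$
It follows that $r(G^m)_C^{1/m}\le NM$ for all $r>0$ and $C\in\mathbb C_r$. Observe that $p_0\wedge q_0\ge2$, with strict inequality if $p_0<\infty$.

**Proof of Theorem 2.4 (i).** Assumption 2.1 (i) has just been verified. Suppose there are $n$ disjoint intervals $I$ of length $r^2$, for each of which $r(G)_{I\times B}>\eta$ with some ball $B$ of radius $r$. By (6.1), $\int_Ig\,dt\ge N^{-1}\eta r^{2-2/q_0}$ for each of them. Summing and using (6.1) again, we get
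$$n\eta r^{2-2/q_0}\le NM(nr^2)^{1-1/q_0},\qquad\text{that is,}\qquad n\le(NM/\eta)^{q_0}. \tag{6.2}$$
If $Da\in\mathcal W$, apply this to $G=|b|+|Da|$ and use Poincaré's inequality $a^\sharp(C)\le Nr(|Da|)_C$. If $a\in VMO$, apply it to $G=|b|$, and note that $a^\sharp(C)>\eta$ is possible only for $r\ge r(\eta)>0$. ∎

We need a gradient estimate for subcritical drifts.

**Lemma 6.1.** *Let $a\in VMO$, $p>1$, $0<\beta<1$, $\beta\le(d+2)/p$, and $b\in E_{p,\beta}$. Then for $u\in E^{1,2}_{p,\beta}$*
$$\sup|Du|+\|\partial_tu,D^2u\|_{p,\beta}\le N\|\mathcal Lu\|_{p,\beta}+N\omega(u).$$
*Here $N$ depends only on $d,\delta,p,\beta$, a bound for $\|b\|_{p,\beta}$, and a majorant of $a_\rho^\sharp$.*

Proof. Apply (3.3) to $\zeta(u-c)$. Here $\zeta$ runs through the shifts of a cut-off function with small support, and $c$ is a value of $u$ on that support. This gives
$$\|\partial_tu,D^2u\|_{p,\beta}\le N\|\mathcal Lu\|_{p,\beta}+N(1+\|b\|_{p,\beta})\sup|Du|+N\omega(u).$$
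It remains to use (3.1). ∎

**Proof of Theorem 2.4 (ii).** Fix $\gamma\in(0,\alpha)$. Take $p_1\in(d,p_0)$ so close to $d$ that
$$m:=q_0(1-p_1/p_0)>2-\gamma .$$
This is possible because $q_0(1-d/p_0)=2$. Let $\ell(t)$ be the least $\ell\ge0$ such that
$$\int_{\mathbb R^d}|b(t,x)|^{p_1}1_{|b(t,x)|>\ell}\,dx\le1 .$$
Let $g$ correspond to $G=|b|$. If $\ell(t)>n$, then $g(t)\ge N^{-1}n^{1-p_1/p_0}$. Hence
$$|\{\ell>n\}|\le Nn^{-m},\qquad\int\ell\,1_{\ell>n}\,dt\le Nn^{1-m}.$$

For $n,k\ge1$ put
$$b_{nk}=b1_{|b|\le\ell\le n}+b1_{\ell<|b|\le k}.$$
Take $f\in C_0^\infty(\mathbb R^{d+1})$, and let $u_{nk}=R_1f$ be computed for the regular pair $(a,b_{nk})$. By Lemma 4.2, $\sup|u_{nk}|+[u_{nk}]_\gamma\le N$. By the proof of Theorem 2.2, $u_{nk}\to u$ locally uniformly as $n,k\to\infty$, where $u$ is the function in (5.4).

We have $|b_{nk}|\le n+|b|1_{|b|>\ell}$, and the last term is bounded in $L_{p_1}(\mathbb R^d)$ uniformly in $t$. After a dilation with coefficient $1/n$, the drift is therefore bounded in $E_{p_1,d/p_1}$ uniformly in $n,k$. The dilated function $v$ satisfies $\omega(v)\le Nn^{-\gamma}$, and the right side of its equation is bounded by $Nn^{-2}$. By Lemma 6.1,
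$$\sup|Du_{nk}|\le Nn^{1-\gamma}.$$

Now let $X$ be any solution. Let $\tau_j$ be the first time when
$$t-t_0+|X_t-x_0|+\int_{t_0}^t|b(Z_s)|\,ds$$
reaches $j$. By (E), the process (5.4) with $u_{nk}$ in place of $u$, stopped at $\tau_j$, differs from a martingale by an integral of $e^{-s}(b-b_{nk})^iD_iu_{nk}$. Since $|b-b_{nk}|\le\ell1_{\ell>n}+|b|1_{|b|>k}$, the expected total variation of this integral is at most
$$Nn^{1-\gamma}\Big(n^{1-m}+E\int_{t_0}^{\tau_j}|b|1_{|b|>k}(Z_s)\,ds\Big).$$
The last expectation tends to zero as $k\to\infty$, and $2-\gamma-m<0$. So the bound tends to zero as $n\to\infty$ if $k=k(n)$ grows fast enough.

Hence (5.4) is a bounded local martingale, and thus a martingale. As in the proof of Theorem 2.3, $X$ has the same law as the admissible solution. ∎

## 7. Strong solutions and the end of the proof of Theorem 2.4

Let $p_0<\infty$ and put $G=|b|+\mathcal M|D\sigma|$. Since $\mathcal M$ is bounded in $L_{p_0,\infty}$, we have $G\in\mathcal W$. Also $|Da|\le NG$ almost everywhere, so Assumption 2.1 holds with $\nu=0$. We will show that the process avoids an open set outside of which the coefficients are subcritical.

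*Step 1: the exceptional set.* For $\theta\in(0,1)$ put
$$F_k=\big\{z:\ 2^{-k}(G)_{Q_{2^{-k}}(z)}>2^{-k\theta}\big\}.$$
We claim that $F_k$ is covered by at most $N2^{k\theta(p_0+q_0)}$ balls of radius $N2^{-k}$.

Put $r=2^{-k}$. Partition $\mathbb R^{d+1}$ into cells $I\times\Delta$, where $|I|=r^2$ and $\Delta$ is a cube of side $r$. Each point of $F_k$ is within $Nr$ of a cell on which $r(G)_{I\times\Delta}>\eta:=N^{-1}r^\theta$. As in (6.2), such cells lie in at most $(NM/\eta)^{q_0}$ layers $I\times\mathbb R^d$. If one layer contains $n$ of them, then by (6.1)
$$n\eta r^{d+1}\le NMr^{2-2/q_0}(nr^d)^{1-1/p_0}=NMn^{1-1/p_0}r^{d+1}.$$
So $n\le(NM/\eta)^{p_0}$, which proves the claim.

Let $S(\theta)$ be the set of $z$ such that $\operatorname{dist}(z,F_k)<2^{-k/2}$ for infinitely many $k$. By the claim, its Hausdorff dimension is at most $2\theta(p_0+q_0)$. These sets decrease as $\theta$ decreases, and $S:=\bigcap_\theta S(\theta)$ has dimension zero.

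Take $z_0\notin S$. Fix $\theta$ such that $z_0\notin S(\theta)$ and $\theta(p_0+q_0)<\alpha_1/2$. Put
$$h_l(z)=\sup_{k\ge l}\big(2^{1-k}-\tfrac12\operatorname{dist}(z,F_k)\big)_+,\qquad O_l=\{h_l>0\}.$$
The set $O_l$ is the union over $k\ge l$ of the $2^{2-k}$-neighborhoods of $F_k$. By Theorem 2.3 and Lemma 5.2, the estimate of Lemma 4.3 holds for every admissible solution. Hence, for large $l$,
$$P(Z\text{ hits }O_l)\le N\sum_{k\ge l}2^{k\theta(p_0+q_0)}2^{-k\alpha_1/2}\to0\quad\text{as }l\to\infty .$$
It therefore suffices to prove that two admissible solutions $X,X'$ coincide up to the first time $\tau$ when one of $Z,Z'$ enters $O_l$. We fix $l$, write $h=h_l$, and allow the constants to depend on $l$.

*Step 2: modified coefficients.* The function $h$ is Lipschitz with constant $1/2$. Moreover,
$$r(G)_{Q_r(z)}\le Nr^\theta\qquad\text{whenever }r>0,\ r\ge h(z). \tag{7.1}$$
Indeed, if $r\le2^{-k}<2r$ and $k\ge l$, then $z\notin F_k$. For $r>2^{-l}$ we use (6.1).

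By (7.1), $G1_{h=0}\in E_{1,1-\theta}$. Also $G\in E_{m,1}$ for some $m\in(2,p_0\wedge q_0)$. By Hölder's inequality,
$$G1_{h=0}\in E_{p_1,\beta_1}\qquad\text{for some }p_1\in(2,m),\quad\beta_1\in(1/2,1). \tag{7.2}$$
Note that $p_1<d+2$.

Take $0\le\zeta\in C_0^\infty(B_1)$ with unit integral, and put
$$\tilde b=b1_{h=0},\qquad\tilde a(t,x)=\int a\big(t,x+h(t,x)y\big)\zeta(y)\,dy .$$
Then $(\tilde a,\tilde b)=(a,b)$ on $\{h=0\}$, and $\tilde a$ has the same ellipticity bounds as $a$.

We claim that $\tilde a\in VMO$. For $|y|\le1$ the maps $x\mapsto x+h(t,x)y$ are uniformly bi-Lipschitz. With $R=2r+h(z)$, estimate (7.1) gives
$$r(|D\tilde a|)_{Q_r(z)}\le Nr^{-d-1}\int_{Q_R(z)}G\,dx\,dt\le N(R/r)^{d+1}R^\theta .$$
Let $r\le1$, and choose $\varepsilon>0$ with $\varepsilon(d+1)<(1-\varepsilon)\theta$. If $h(z)\le r^{1-\varepsilon}$, the last bound is at most $N$ times a positive power of $r$. If $h(z)>r^{1-\varepsilon}$, then $h\ge h(z)/2$ on $Q_r(z)$. Since $|D\tilde a|\le N/h$ where $h>0$, we get $r|D\tilde a|\le Nr^\varepsilon$ on $Q_r(z)$. The claim follows from Poincaré's inequality.

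*Step 3: Zvonkin's transformation.* Take an interval $[t_1,t_2]$ of length at most $T\le1$. Put $\tilde b_n=\tilde b1_{|b|\le n}$. Let $u_n$ be the vector-valued function $R_0(\tilde b_n1_{[t_1,t_2]})$, computed for the regular pair $(\tilde a,\tilde b_n)$.

By part (i) of the theorem, these pairs satisfy Assumption 2.1 uniformly in $n$. Lemma 3.2 therefore gives $\sup|u_n|\le N\sqrt T$. By (7.2) and Lemma 6.1, $\|\partial_tu_n,D^2u_n\|_{p_1,\beta_1}\le N$, with $N$ independent of $n$, $T$, and the interval. By (3.1) we can fix $T$ so that the matrix $Du_n$ has norm at most $1/2$.

Passing to the limit along a subsequence, we get $u\in E^{1,2}_{p_1,\beta_1}$ with the same bound on $Du$ and
$$\mathcal Lu+b=0\qquad\text{a.e. on }\{h=0\}\cap\{t_1\le t\le t_2\}.$$

Put
$$Y_t=X_t+u(Z_t)-X_t'-u(Z_t'),\qquad \Phi=\sigma+(Du)\sigma .$$
Then $|X_t-X_t'|\le2|Y_t|$. By Lemma 5.3, for $t_1\le t\le t_2\wedge\tau$,
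$$dY_t=\big(\Phi(Z_t)-\Phi(Z_t')\big)\,dW_t .$$
The function $\Phi$ is bounded, and $|D\Phi|\le N|D^2u|+N|D\sigma|$. Put $H=1+G+\mathcal M_1|D^2u|$. By the usual pointwise inequality for Sobolev functions,
$$|\Phi(t,x)-\Phi(t,y)|\le N|x-y|\big(H(t,x)+H(t,y)\big)$$
whenever both points lie outside a null set. Admissible solutions spend no time in null sets.

We check that $\mathcal M_1|D^2u|\in E_{p_1,\beta_2}$ for any $\beta_2\in(\beta_1,1)$. On $I\times B\in\mathbb C_r$ this function is at most $\mathcal M_r|D^2u|$ plus $N$ times a sum of at most $N\log(2/r)$ averages of $|D^2u(t,\cdot)|$ over larger balls concentric with $B$. Covering each of these balls by balls of radius $r$, we see that every term has normalized $L_{p_1}$-norm on $I\times B$ at most $Nr^{-\beta_1}$.

Together with (7.2), this gives $H^21_{h=0}\in E_{p_1/2,2\beta_2}$. Here $p_1/2>1$ and $1<2\beta_2<2$. By (2.2), the process
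$$A_t=\int_{t_1\wedge\tau}^{t\wedge\tau}\big(H^2(Z_s)+H^2(Z_s')\big)\,ds$$
is finite. For large $N$, the process $e^{-NA_t}|Y_{t\wedge\tau}|^2$ is a nonnegative local supermartingale on $[t_1,t_2]$. If it vanishes at $t_1$, it vanishes identically. Moving along consecutive intervals of length $T$, we get $X=X'$ up to $\tau$.

Letting $l\to\infty$ proves pathwise uniqueness among admissible solutions. Admissibility is a property of the law of $X$, and an admissible solution exists by Lemma 5.2. The Yamada–Watanabe argument therefore yields a strong admissible solution. Theorem 2.4 is proved. ∎
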